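\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A short computation of the Noether number \\ of $Z_p\rtimes Z_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short elementary proof is given for Cziszter's theorem that the $k$th Noether
number of the non-abelian group of order $3p$ is $kp+2$. The proof uses no
polarization, so it applies to every representation in every characteristic not
dividing $3p$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group, $\F$ a field in which $|G|$ is invertible, and $V$ a
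finite dimensional $G$-module over $\F$. Write $R_+$ for the ideal of
$R=\F[V]^G$ consisting of the invariants without constant term. Following
\cite{cziszter-domokos:1}, for $k\ge 1$ let $\beta_k(G,V)$ be the top degree of
$R_+/R_+^{k+1}$, and put
\[\beta_k(G):=\sup_V\beta_k(G,V).\]
Then $\beta(G):=\beta_1(G)$ is the \emph{Noether number}, the best degree bound
for generating invariants that is valid for all $V$. It is at most $|G|$ by
\cite{noether}, \cite{fleischmann}, \cite{fogarty}. For the non-abelian group of
order $pq$, where $p,q$ are primes and $q\mid p-1$, its expected value is
recorded in \cite{wehlau} (see \cite{survey} for a survey):

\begin{conjecture}[Pawale]
The Noether number of $Z_p\rtimes Z_q$ is $p+q-1$.
\end{conjecture}

The case $q=2$ is due to Schmid \cite{schmid} and Sezer \cite{sezer}, and the
group of order $21$ is treated in \cite{pawale} and \cite{cziszter-domokos:1}.
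For $G=Z_p\rtimes Z_3$, Cziszter \cite[Theorem~3.4]{cziszter} proved that
$\beta_k(G)=kp+2$ in characteristic $0$. In non-modular positive characteristic
he obtained the same value for modules containing each $3$-dimensional
irreducible twice. His proof is a long case analysis, which draws on addition
theorems of Vosper, Balandraud and Freeze--Smith and has exceptional cases for
$p=7$. It passes from multiplicity one to multiplicity two by a second case
analysis, and from there to all modules by Weyl's polarization theorem.

We prove in Theorem~\ref{thm:main} that $\beta_k(Z_p\rtimes Z_3)=kp+2$ in every
non-modular characteristic, treating all modules and all $p$ at once. None of the
four theorems just named is used, and the only additive input is
Lemma~\ref{lemma:sums}. The simplification comes from
Proposition~\ref{prop:quartet}, which to our knowledge is new. It concerns four
variables whose weights cover an orbit of $Z_3$: modulo the invariants of $G$,
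their product annihilates every $Z_p$-invariant of positive degree. It does not
matter which irreducible summands the four variables come from, and so
multiplicities play no role.

The other tools come from earlier work, and we include their proofs. Rewriting
monomials by the relative transfer so as to spread out their weights is the
method of Cziszter and Domokos \cite[Section~2.1]{cziszter-domokos:1}, adapted
from an algorithm of G\"obel. Proposition~\ref{prop:create} is an instance of it,
and follows the easy cases of \cite[Proposition~3.1]{cziszter}.
Lemma~\ref{lemma:twist} occurs in the proof of that proposition. It is
generalized in \cite{cziszter:p-groups}, where it serves to adjust the weights of
chosen variables, as it does in our Proposition~\ref{prop:zero}. The lower bound
is a special case of a result in \cite{cziszter-domokos:2}.

\section{Preliminaries}\label{sec:prel}

From now on $p\equiv 1 \pmod 3$ is a prime, so $p\ge 7$, and
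\[G:=\langle c,g : c^p=g^3=1,\ gcg^{-1}=c^r\rangle, \qquad A:=\langle c\rangle,\]
where $1+r+r^2\equiv 0\pmod p$. This congruence has two solutions between $1$ and
$p-1$. Their sum is $p-1$, and replacing $g$ by $g^2$ interchanges them. So we may
assume that
\begin{equation}\label{eq:r}
r\ge 2 \qquad\text{and}\qquad p-2r\ge 2.
\end{equation}
The characteristic of $\F$ does not divide $3p$. Since $\beta_k(G,V)$ is
unchanged by field extensions, we take $\F$ algebraically closed. Fix a
$G$-module $V$ and put
\[L:=\F[V],\qquad I:=L^A,\qquad R:=L^G.\]
We write $L_d$, $I_d$, $R_d$ for the components of degree $d$, and
$f\mapsto f^h$ for the right action of $h\in G$ on $L$.

Fix a primitive $p$th root of unity $\varepsilon$. A non-zero $f\in L$ has
\emph{weight} $\theta(f)=a\in Z_p$ if $f^c=\varepsilon^af$; then $f^g$ has weight
$ra$. The non-zero weights form $(p-1)/3$ \emph{orbits} $\{a,ra,r^2a\}$, and the
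sum of each orbit is zero. As the variables of $L$ we choose a basis of $V^*$
made of weight vectors, such that $g$ permutes the variables of non-zero weight
and multiplies each variable of weight zero by a cube root of unity. The
monomials of weight zero form a basis of $I$. By the \emph{factors} of a monomial
we mean its variables, listed with multiplicity.

A sequence over $Z_p$ is \emph{zero-sum free} if none of its non-empty
subsequences has sum zero. The following facts are standard.

\begin{lemma}\label{lemma:sums}
Let $S=(a_1,\dots,a_{p-1})$ be a sequence of non-zero elements of $Z_p$.
\begin{enumerate}[(i)]
\item Every element of $Z_p$ is the sum of a possibly empty subsequence of $S$.
In particular, no sequence of length $p$ is zero-sum free.
\item If $S$ is zero-sum free, then $a_1=\dots=a_{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Appending a term $a\neq0$ changes the set $\Sigma$ of subsequence sums to
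$\Sigma\cup(\Sigma+a)$, which is larger than $\Sigma$ unless $\Sigma=Z_p$.

(ii) If, say, $a_1\ne a_2$, then $a_2$ and the sums $a_1+\dots+a_i$ for
$1\le i\le p-1$ would be $p$ distinct non-zero elements of $Z_p$.
\end{proof}

Let $H_d$ be the ideal of $L$ generated by $R_1+\dots+R_d$. For $v\in I_d$ with
$d\ge 1$ the relative transfer $\tau(v):=v+v^g+v^{g^2}$ lies in $R_d$, so
\begin{equation}\label{eq:transfer}
uv\equiv -uv^g-uv^{g^2} \pmod{H_d}\qquad\text{for all } u\in L.
\end{equation}
We need one more relation.

\begin{lemma}\label{lemma:twist}
If $v\in I_i$ and $w\in I_j$ with $i,j\ge 1$, then
$vw\equiv v^gw^{g^2}\pmod{H_{i+j}}$.
\end{lemma}

\begin{proof}
By bilinearity we may assume that $v$ and $w$ are eigenvectors of $g$. If their
eigenvalues are equal, then so are the two sides. If they are distinct cube roots
of unity, then one of $v$, $w$, $vw$ is $G$-invariant, and both sides lie in
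$H_{i+j}$.
\end{proof}

\section{Arbitrary modules over $Z_p\rtimes Z_3$}\label{sec:main}

A \emph{quartet} is a monomial of degree $4$ whose factors have the weights
$a$, $ra$, $r^2a$, $a$ for some $a\ne 0$.

\begin{proposition}\label{prop:quartet}
If $e$ is a quartet and $w\in I_d$ with $d\ge 1$, then $ew\in H_{d+3}$.
\end{proposition}

\begin{proof}
Three variables whose weights form an orbit have their product in $I_3$. By
Lemma~\ref{lemma:twist}, applying $g$ to three such factors of $e$ and $g^2$ to
$w$ does not change $ew$ modulo $H_{d+3}$. We do this four times. Below, the
entry $i$ stands for a factor of weight $r^ia$, and the underlined factor is the
one left alone:
\[(0,1,2,\underline{0})\to(1,2,\underline{0},0)\to(2,\underline{0},0,1)
\to(\underline{0},0,1,2)\to(0,1,2,0).\]
Every factor has been moved three times, so we are back at $e$, while $w$ has
become $w^{g^8}=w^{g^2}$. Thus $ew\equiv ew^{g^2}$, and in the same way
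$ew^{g^2}\equiv ew^g$. Hence $3ew\equiv e\tau(w)\equiv 0 \pmod{H_{d+3}}$.
\end{proof}

The next two proofs produce quartets, first with the help of a variable of weight
zero and then without one.

\begin{proposition}\label{prop:zero}
If $t$ is a variable of weight zero and $m$ is a product of $p+1$ variables of
non-zero weight, then $tm\in H_{p+1}$.
\end{proposition}

\begin{proof}
As there are only $(p-1)/3$ orbits, some four factors $x_1,\dots,x_4$ of $m$ have
their weights in the same orbit. We use downward induction on the number $s$ of
distinct weights among them. If $s=3$, they form a quartet, and $tm\in H_4$ by
Proposition~\ref{prop:quartet}.

Let $s\le 2$ and, say, $\theta(x_1)=\theta(x_2)$. Lemma~\ref{lemma:sums}(i),
applied to the factors of $m/(x_1x_2)$, gives a factorization $m=uv$ with
$v\in I$ that puts $x_1$ into $v$ and $x_2$ into $u$. Here $\deg(v)\le p$ and $t$
is an eigenvector of $g$. So by Lemma~\ref{lemma:twist} it suffices to show that
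$tuv^{g^j}\in H_{p+1}$ for some $j$.

Let $X$ and $Y$ be the sets of weights of those $x_i$ that were put into $v$ and
$u$, respectively. These sets meet and $|X\cup Y|=s\le 2$, so one contains the
other. If $X\subseteq Y$, choose $j$ with $r^jX\not\subseteq Y$. Otherwise choose
$j$ with $Y\not\subseteq r^jX$. In both cases $|r^jX\cup Y|>s$, and the induction
hypothesis applies to $uv^{g^j}$.
\end{proof}

\begin{proposition}\label{prop:create}
Let $m$ be a product of $p+3$ variables of non-zero weight. Modulo $H_p$ it is a
linear combination of such products, each of weight $\theta(m)$ and divisible by
a quartet.
\end{proposition}

\begin{proof}
Choose an orbit $O$ containing the weights of as many factors of $m$ as possible.
There are at least four such factors. Write $m=ef$, where $e$ is the product of
four of them and $\deg(f)=p-1$. The multiplicities of the weights in $e$ form one
of the partitions
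\[(4),\qquad (3,1),\qquad (2,2),\qquad (2,1,1),\]
and the last one means that $e$ is a quartet. In the first two cases let $e_0$ be
a factor of $e$ with the most frequent weight. In the third case the weights in
$e$ can be written as $a,a,ra,ra$, and we let $e_0$ be the product of two factors
of weights $a$ and $ra$. By Lemma~\ref{lemma:sums}(i) there is a divisor $f_0$ of
$f$ with $v:=e_0f_0\in I$. Take $f_0$ of least degree, so that its weights form a
zero-sum free sequence.

We claim that $\deg(v)\le p$. Otherwise we are in the third case and $f_0=f$. By
Lemma~\ref{lemma:sums}(ii) all factors of $f$ have the same weight $b$, and
$\theta(v)=0$ gives $b=a+ra=-r^2a$. Since $-O\neq O$, the monomial $m$ has $p-1>4$
factors with weight in $-O$ and only four with weight in $O$. This contradicts
the choice of $O$.

Now \eqref{eq:transfer} expresses $m$ modulo $H_p$ by $(m/v)v^g$ and
$(m/v)v^{g^2}$. Both have the same weight as $m$, and the same number of factors
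in each orbit. In both, the partition of the four chosen factors has moved to the
right in our list. Indeed, $(4)$ becomes $(3,1)$, next $(3,1)$ becomes $(2,2)$ or
$(2,1,1)$, and $(2,2)$ becomes $(2,1,1)$. So we are done after at most three
rounds.
\end{proof}

\begin{proposition}\label{prop:ideal}
We have $I_n\subseteq H_p$ for $n\ge p+9$, and $I_n\subseteq H_{n-1}$ for
$n\ge p+3$.
\end{proposition}

\begin{proof}
Let $m\in I_n$ be a monomial. Any three cube roots of unity have a non-empty
subproduct equal to $1$, so a product of three variables of weight zero lies in
$H_3$. We may therefore assume that $m$ has at most two factors of weight zero.

If $n\ge p+9$, then at least $p+7$ factors have non-zero weight. Apply
Proposition~\ref{prop:create} to $p+3$ of them, set aside the quartet obtained in
each term, and apply it again. Every resulting monomial is divisible by a product
of two quartets. The second quartet has a divisor in $I_3$, so this product lies
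in $H_6\subseteq H_p$ by Proposition~\ref{prop:quartet}. This proves the first
inclusion.

Now let $n\ge p+3$. If $m$ has a factor of weight zero, then $m\in H_{p+1}$ by
Proposition~\ref{prop:zero}. If not, then by Proposition~\ref{prop:create} we may
assume that $m=ef$, where $e$ is a quartet with weights $a,ra,r^2a,a$ and
$\deg(f)=n-4\ge p-1$. If $f$ has a non-constant divisor in $I$, then
$m\in H_{n-1}$ by Proposition~\ref{prop:quartet}. Otherwise
Lemma~\ref{lemma:sums} shows that $f$ has exactly $p-1$ factors, all of the same
weight. This weight is $a$, because $\theta(m)=0$ and $\theta(e)=a$.

To settle this last case, let the symbol $x^iy^jz^l$ stand for any monomial with
$i$, $j$, $l$ factors of weight $a$, $ra$, $r^2a$, respectively. Thus $g$ acts on
symbols by $x\mapsto y\mapsto z\mapsto x$, and $m$ has the symbol $x^{p+1}yz$.
The bracketed monomials below have weight zero and degree less than $p$, so
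\eqref{eq:transfer} gives, modulo $H_p$,
\begin{align*}
x^{p+1}yz=x^{r+1}z\,[x^{p-r}y]
  &\equiv -x^{r+1}y^{p-r}z^2-x^{r+2}z^{p-r+1},\\
x^{r+2}z^{p-r+1}=x^rz^{r+1}\,[x^2z^{p-2r}]
  &\equiv -x^{p-r}y^2z^{r+1}-x^ry^{p-2r}z^{r+3}.
\end{align*}
We are left with three monomials of degree $p+3>6$, and by \eqref{eq:r} all
exponents in their symbols are at least $2$. Each is therefore divisible by the
product of a quartet and a monomial $xyz\in I_3$, and lies in $H_6$ by
Proposition~\ref{prop:quartet}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G=Z_p\rtimes Z_3$ be non-abelian, let $\F$ be any field whose characteristic
does not divide $3p$, and let $k\ge 1$. Then $\beta_k(G,V)\le kp+2$ for every
$G$-module $V$. Equality holds if, over the algebraic closure of $\F$, the module
$V$ has a $3$-dimensional irreducible summand and a non-trivial $1$-dimensional
summand. In particular,
\[\beta_k(G)=kp+2 \qquad\text{and}\qquad \beta(G)=p+2.\]
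\end{theorem}

\begin{proof}
If $I_n\subseteq H_d$ with $d<n$, then $R_n\subseteq\sum_{i=1}^dR_iL_{n-i}$, and
averaging over $G$ gives $R_n\subseteq\sum_{i=1}^dR_iR_{n-i}$. We use this to show
by induction on $k$ that $R_n\subseteq R_+^{k+1}$ for $n\ge kp+3$. For $k=1$,
Proposition~\ref{prop:ideal} allows us to take $d=n-1$. For $k\ge 2$ we have
$n\ge 2p+3\ge p+9$, so it allows us to take $d=p$. Then $n-i\ge (k-1)p+3$ for all
$i\le d$, and $R_{n-i}\subseteq R_+^k$ by induction. This proves the upper bound.

Under the assumption of the second claim there is a variable $x$ of non-zero
weight and a variable $t$ of weight zero with $t^g\ne t$. Let
$\pi:L\to\F[t,x]$ send all other variables to zero. If $t^ix^j$ occurs in an
element of $R$, then $p\mid j$, and if $j=0$ then $3\mid i$. Hence $\pi(R_+)$ is
contained in the ideal $(t^3,x^p)$. On the other hand,
\[\pi\bigl(\tau(t^2x^{kp})\bigr)=t^2x^{kp}\notin(t^3,x^p)^{k+1}.\]
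So $\tau(t^2x^{kp})$ is an invariant of degree $kp+2$ outside $R_+^{k+1}$. The
regular representation satisfies the assumption, which gives the last claim.
\end{proof}

\begin{remark}
The first assertion of \cite[Theorem~3.4]{cziszter} concerns the direct sum of two
copies of every $3$-dimensional irreducible and a sum $U_0$ of $1$-dimensional
modules. Theorem~\ref{thm:main} gives the upper bound for every $U_0$. For the
equality we understand $U_0$ to contain a non-trivial character, as is needed for
the lower bound that \cite{cziszter} quotes from \cite{cziszter-domokos:2}. The
corresponding assumption cannot be omitted from Theorem~\ref{thm:main}: by
\cite[Corollary~3.2]{cziszter}, a multiplicity free module $V$ without
$1$-dimensional summands has $\beta_1(G,V)\le p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{cziszter} K. Cziszter, The Noether number of the non-abelian group of
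order $3p$, Period. Math. Hungar. 68 (2014), 150--159. Statements are numbered as
in arXiv:1205.5834.

\bibitem{cziszter:p-groups} K. Cziszter, On the Noether number of $p$-groups,
arXiv:1604.01938.

\bibitem{cziszter-domokos:1} K. Cziszter and M. Domokos, Groups with large Noether
bound, Ann. Inst. Fourier 64 (2014), 909--944.

\bibitem{cziszter-domokos:2} K. Cziszter and M. Domokos, The Noether number for the
groups with a cyclic subgroup of index two, J. Algebra 399 (2014), 546--560.

\bibitem{survey} K. Cziszter, M. Domokos and A. Geroldinger, The interplay of
invariant theory with multiplicative ideal theory and with arithmetic
combinatorics, in: Multiplicative Ideal Theory and Factorization Theory, Springer,
2016, 43--95.

\bibitem{fleischmann} P. Fleischmann, The Noether bound in invariant theory of
finite groups, Adv. Math. 156 (2000), 23--32.

\bibitem{fogarty} J. Fogarty, On Noether's bound for polynomial invariants of a
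finite group, Electron. Res. Announc. Amer. Math. Soc. 7 (2001), 5--7.

\bibitem{noether} E. Noether, Der Endlichkeitssatz der Invarianten endlicher
Gruppen, Math. Ann. 77 (1916), 89--92.

\bibitem{pawale} V. M. Pawale, Invariants of semidirect products of cyclic groups,
Ph.D. Thesis, Brandeis University, 1999.

\bibitem{schmid} B. J. Schmid, Finite groups and invariant theory, in: Topics in
Invariant Theory, Lecture Notes in Math. 1478, Springer, 1991, 35--66.

\bibitem{sezer} M. Sezer, Sharpening the generalized Noether bound in the invariant
theory of finite groups, J. Algebra 254 (2002), 252--263.

\bibitem{wehlau} D. L. Wehlau, The Noether number in invariant theory, C. R. Math.
Rep. Acad. Sci. Canada 28 (2006), 39--62.

\end{thebibliography}
\end{document}
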